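\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Ideals and the commutant of $C(X)$]{A direct proof of the ideal
intersection property of the commutant of $C(X)$ in $C^*$-crossed products by
$\mathbb{Z}$ and their representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C^*(\Sigma)$ be the crossed product of a homeomorphism of a compact
Hausdorff space $X$. Svensson and Tomiyama proved that every non-zero ideal of
$C^*(\Sigma)$, closed or not, contains a non-zero element commuting with $C(X)$.
They obtained the same conclusion for the image of $C^*(\Sigma)$ under a
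representation, provided that a certain family of pure states is total. We prove
both statements by one short computation, which needs no totality assumption.
The required element is given by a formula, and the analytic tools are Fej\'er's
theorem and the Neumann series. We also recover their theorem on intermediate
subalgebras from a single construction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a homeomorphism of a compact Hausdorff space $X$, and let
$C^*(\Sigma)$ be the $C^*$-crossed product of $C(X)$ by $\mathbb{Z}$ determined
by the system $\Sigma=(X,\sigma)$. By \cite[Theorem 5.4]{T}, the subalgebra
$C(X)$ meets every non-zero closed ideal non-trivially exactly when $\Sigma$ is
topologically free, that is, when the aperiodic points are dense. Svensson and
Tomiyama \cite{ST} found that for a general system the relative commutant
$C(X)'$ takes over this role. For a representation $\tilde{\pi}$ of
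$C^*(\Sigma)$ with restriction $\pi$ to $C(X)$, write $\pi(C(X))'$ for the
commutant of $\pi(C(X))$ inside $\tilde{\pi}(C^*(\Sigma))$. Their main theorem is
the subject of this paper.

\begin{thm}[{\cite[Theorem 4.3 and Corollary 4.4]{ST}}]\label{known}
Let $\Sigma$ be arbitrary. For two-sided ideals, with no closedness or
self-adjointness required, the following hold.
\begin{enumerate}
\item[(i)] Every non-zero ideal of $C^*(\Sigma)$ contains a non-zero element of
$C(X)'$.
\item[(ii)] If the family $\Phi'(\tilde{\pi})$ of pure states defined in
\cite[Section 3]{ST} is total, then every non-zero ideal of
$\tilde{\pi}(C^*(\Sigma))$ contains a non-zero element of $\pi(C(X))'$.
\end{enumerate}
\end{thm}

For algebraic crossed products, the analogue of (i) is proved by shortening a
finite sum \cite[Theorem 3.1]{SSJ}. The proof in \cite{ST} is much longer. It
starts from a description of closed ideals by irreducible representations,
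determines the spectrum of the commutant, shows that many of its characters
extend uniquely, and reaches non-closed ideals through the Pedersen ideal.

For closed ideals, part (i) has since been extended to \'etale groupoids. Brown,
Nagy, Reznikoff, Sims and Williams \cite[Theorem 3.1]{BNRSW} use a category
argument and unique extension of states, and Eagle, Goerke and Laca \cite{EGL}
develop their method further. Christensen and Neshveyev \cite[Section 4]{CN} use
their theory of isotropy fibres of ideals; see also \cite[Proposition 2.2]{S}.
These theorems concern the groupoid algebra itself rather than its quotients.
Closest in spirit to our argument is the work of de Jeu, Svensson and Tomiyama
\cite[Theorem 3.7]{JST} on closed ideals of the Banach algebra $\ell^1(\Sigma)$.
They avoid states by averaging over unimodular functions, and they already
observe that near an interior point of the set of points of a given period no
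approximation is needed.

Here we prove, in Theorem~\ref{main}, that the conclusion of (ii) holds for
\emph{every} representation. This contains all of Theorem~\ref{known}; we are not
aware of an earlier proof of the unconditional statement. The argument uses no
states, no irreducible representations, no category theorem and no information
about the structure of the commutant, and it never passes to the closure of the
ideal. Given an ideal, we calculate modulo its annihilator, which replaces $X$ by
a closed invariant set $Y$. If a positive power of $\sigma$ is the identity on a
non-empty open part of $Y$, the element we seek is
\[
fcc^*f,\qquad\text{and otherwise it is}\qquad gaf(1+rf)^{-1}.
\]
In these formulas $a$ and $c$ come from the ideal, $f$ and $g$ are bump
functions, and $r$ is the difference between $a$ and one of its Ces\`aro means.

The individual devices are old. Cutting down by a function whose support is moved
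off itself is the standard tool for topologically free actions
\cite{KT,AS,ELQ}, and a version with isotropy is \cite[Lemma 3.3]{BNRSW}. The use
of a relation $gf=g$ together with a Neumann series, in order to stay inside a
non-closed ideal, is familiar from Wiener's Tauberian theorem and from the theory
of the Pedersen ideal. Quotients by annihilator ideals are studied in connection
with the intersection property in \cite{BFPR}. Our contribution is to combine
these devices on the set $Y$ attached to the ideal. This is what makes the proof
short and independent of the representation.

Section~\ref{prel} fixes notation, and Section~\ref{inter} contains the proof.
The two remaining sections are complements on which that proof does not depend.
In Section~\ref{between} we obtain the theorem of \cite{ST} on subalgebras
between $C(X)$ and $C(X)'$, and in Section~\ref{comm} we check that the
commutants are commutative. No result of \cite{ST} is assumed.

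\section{Notation and preliminaries}\label{prel}

The word \emph{ideal} means a two-sided ideal in the algebraic sense. Put
$\alpha(f)=f\circ\sigma^{-1}$ for $f\in C(X)$. The algebra $C^*(\Sigma)$ is the
universal $C^*$-algebra generated by a unital copy of $C(X)$ and a unitary
$\delta$ with $\delta f=\alpha(f)\delta$. The generalized polynomials, that is,
the finite sums $\sum_k f_k\delta^k$ with $f_k\in C(X)$, are dense in it. For
$z\in\mathbb{T}$ let $\beta_z$ be the automorphism that fixes $C(X)$ pointwise
and sends $\delta$ to $z\delta$. The Fourier coefficients $a(k)\in C(X)$ of
$a\in C^*(\Sigma)$ are defined by
\[
a(k)\delta^k=\int_{\mathbb{T}}z^{-k}\beta_z(a)\,dz,
\]
where $dz$ is normalized Haar measure. Thus $a\mapsto a(k)$ is the contractive
linear map that sends $\sum_j f_j\delta^j$ to $f_k$. We recall Fej\'er's theorem
in this setting; see, for instance, \cite[Theorem VIII.2.2]{D}.

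\begin{pro}\label{fejer}
For every $a\in C^*(\Sigma)$, the Ces\`aro means
\[
\sum_{|k|\le m}\Bigl(1-\frac{|k|}{m+1}\Bigr)a(k)\delta^k
\]
tend to $a$ in norm as $m\to\infty$.
\end{pro}

Indeed, these means are the integrals of the norm continuous function
$z\mapsto\beta_z(a)$ against the Fej\'er kernels. The next lemma is the only
dynamical fact needed for the main theorem.

\begin{lem}\label{bump}
Let $Y\subseteq X$ be closed with $\sigma(Y)=Y$, and let $m\ge0$. Suppose that
no $\sigma^k$ with $1\le k\le m$ is the identity on a non-empty relatively open
subset of $Y$. Then every non-empty relatively open $U\subseteq Y$ contains a
non-empty relatively open set $V$ such that
\[
V\cap\sigma^k(V)=\emptyset\qquad(0<|k|\le m).
\]
Moreover, there are continuous $f,g:X\to[0,1]$ with $gf=g$ that vanish on
$Y\setminus V$ and are equal to $1$ at some point of $V$.
\end{lem}

\begin{proof}
Put $V_0=U$. For $k=1,\dots,m$ in turn, choose a point of $V_{k-1}$ that is moved
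by $\sigma^k$, and a relatively open neighbourhood $V_k\subseteq V_{k-1}$ of it
with $V_k\cap\sigma^k(V_k)=\emptyset$. Take $V=V_m$. Urysohn's lemma gives a
continuous $w:X\to[0,1]$ that is $0$ on the closed set $Y\setminus V$ and $1$ at
a point of $V$. Put $f=\min(2w,1)$ and $g=\max(2w-1,0)$.
\end{proof}

\section{Ideal intersection property of the commutants}\label{inter}

We use the terminology of \cite{ST}, without requiring the subalgebra to be
commutative.

\begin{defn}
A subalgebra $B$ of an algebra $A$ has the \emph{intersection property for
ideals} if $I\cap B\ne\{0\}$ for every non-zero ideal $I$ of $A$.
\end{defn}

\begin{thm}\label{main}
For every system $\Sigma$ and every representation $\tilde{\pi}$ of
$C^*(\Sigma)$, the commutant $\pi(C(X))'$ has the intersection property for
ideals of $\tilde{\pi}(C^*(\Sigma))$.
\end{thm}

\begin{proof}
Let $I$ be a non-zero ideal of $\tilde{\pi}(C^*(\Sigma))$, and put
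\[
J=\tilde{\pi}^{-1}(I),\qquad N=\{a\in C^*(\Sigma):\tilde{\pi}(a)I=\{0\}\}.
\]
These are ideals containing $\ker\tilde{\pi}$, and $N$ is closed. Write
$a\equiv b$ when $a-b\in N$. The closed ideal $N\cap C(X)$ of $C(X)$ is invariant
under $\alpha^{\pm1}$. So there is a closed set $Y=\sigma(Y)$ such that a
function $h\in C(X)$ satisfies $h\equiv0$ exactly when it vanishes on $Y$.

If $t\in I$ and $tI=\{0\}$, then $tt^*t=0$, so $t=0$. Hence
$J\cap N=\ker\tilde{\pi}$. It is therefore enough to find
\begin{equation}\label{goal}
b\in J\quad\text{with}\quad\tilde{\pi}(b)\ne0\quad\text{and}\quad
hb\equiv bh\ \text{ for all }h\in C(X),
\end{equation}
because then $hb-bh\in J\cap N$, and so $0\ne\tilde{\pi}(b)\in I\cap\pi(C(X))'$.

\smallskip
\emph{Case 1: for some $n\ge1$, $\sigma^n$ is the identity on a non-empty
relatively open set $U\subseteq Y$.} Choose $n$ and $U$ with $n$ minimal, and
take $V$ and $f$ from Lemma~\ref{bump} with $m=n-1$. For $h\in C(X)$ and
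$k\in\mathbb{Z}$ we have
\[
h(f\delta^kf)-(f\delta^kf)h=f\,\alpha^k(f)\,\bigl(h-\alpha^k(h)\bigr)\delta^k
\equiv0.
\]
Indeed, if $n$ divides $k$, then $h=\alpha^k(h)$ on $V$. If it does not, then
$\sigma^k(V)=\sigma^j(V)$ for some $0<j<n$, so $f\alpha^k(f)$ vanishes on $Y$.
Multiplying by functions, summing and taking limits, we see that $faf$ commutes
with $C(X)$ modulo $N$ for every $a\in C^*(\Sigma)$. Since $f\notin N$, there is
$c\in J$ with $\tilde{\pi}(fc)\ne0$. Then $b=fcc^*f=(fc)(fc)^*$ satisfies
\eqref{goal}.

\smallskip
\emph{Case 2: there is no such $n$.} Take $a\in J$ with $\tilde{\pi}(a)\ne0$.
Then $a\notin N$, so by Proposition~\ref{fejer} some coefficient $a(k)$ is
non-zero at a point of $Y$. Replace $a$ by $ha\delta^{-k}$, where $h\in C(X)$
equals $1/a(k)$ near that point. Now $a\in J$ and $a(0)=1$ on a non-empty
relatively open set $U\subseteq Y$. By Proposition~\ref{fejer} again, we can write
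\[
a=\sum_{|k|\le m}p_k\delta^k+r,\qquad p_k\in C(X),\quad p_0=a(0),\quad\|r\|<1.
\]
Take $V$, $f$ and $g$ from Lemma~\ref{bump} for this $U$ and $m$. Then
$gp_0f\equiv g$, while $g\delta^kf=g\alpha^k(f)\delta^k\equiv0$ for
$0<|k|\le m$. Hence
\[
gaf\equiv g+grf=g(1+rf).
\]
As $\|rf\|<1$, the element $1+rf$ is invertible. Then $b=gaf(1+rf)^{-1}$ lies in
$J$, and $b\equiv g$. Since $g\in C(X)$ and $g\notin N$, this $b$ satisfies
\eqref{goal}.
\end{proof}

\begin{cor}\label{faithful}
For every system $\Sigma$, each non-zero ideal of $C^*(\Sigma)$ contains a
non-zero element of $C(X)'$.
\end{cor}

\begin{proof}
Take $\tilde{\pi}$ injective in Theorem~\ref{main}.
\end{proof}

Both parts of Theorem~\ref{known} are now proved.

\begin{rem}
The $C^*$-identity entered the proof of Theorem~\ref{main} only through the
implication $t^*t=0\Rightarrow t=0$. This implication also holds in the Banach
$*$-algebra $\ell^1(\Sigma)$ of series $\sum_k t(k)\delta^k$ with
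$\sum_k\|t(k)\|<\infty$, because $(t^*t)(0)=\sum_k|t(k)\circ\sigma^k|^2$. The
Ces\`aro means converge there as well. So the same proof, with the identity map
in place of $\tilde{\pi}$, shows that every non-zero ideal of $\ell^1(\Sigma)$
contains a non-zero element commuting with $C(X)$. For closed ideals this is
\cite[Theorem 3.7]{JST}.
\end{rem}

\section{Intermediate subalgebras}\label{between}

Corollary~\ref{faithful} is complemented in \cite[Theorem 5.9]{ST} by the
following alternative. Its proof there uses three propositions, chosen according
to the presence of isolated points. One automorphism $\beta_z$ handles all
systems at once.

\begin{thm}
If $\Sigma$ is topologically free, then $C(X)'=C(X)$. Otherwise there are
$C^*$-subalgebras
\[
C(X)\subsetneq B_2\subseteq B_1\subsetneq C(X)'
\]
such that $B_1$ has the intersection property for ideals of $C^*(\Sigma)$, while
$B_2$, and hence $C(X)$, does not.
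\end{thm}

\begin{proof}
If $a\in C(X)'$, then $a(k)(h-\alpha^k(h))=(ha-ah)(k)=0$ for all $h\in C(X)$. So
for $k\ne0$ the function $a(k)$ vanishes at every aperiodic point. When these
points are dense, Proposition~\ref{fejer} gives $a=a(0)$.

Suppose that they are not dense. By Baire's theorem there is $n\ge1$ for which
the interior $W$ of the fixed point set of $\sigma^n$ is non-empty. Note that
$\sigma(W)=W$. Fix $x\in W$ and a continuous $f:X\to[0,1]$ that vanishes off $W$
and equals $1$ on the finite orbit of $x$. Then $f\delta^{jn}\in C(X)'$ for all
$j\in\mathbb{Z}$. Also, $\alpha^n$ fixes every function vanishing off $W$, so
$\delta^n$ commutes with every element of $fC^*(\Sigma)$.

Let $\beta=\beta_z$ with $z^n=-1$. Let $\rho$ be the representation of
$C^*(\Sigma)$ on $\ell^2(\mathbb{Z}/n\mathbb{Z})$ given by
$\rho(h)e_j=h(\sigma^jx)e_j$ and $\rho(\delta)e_j=e_{j+1}$, so that
$\rho(f)=\rho(\delta^n)=1$. Define
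\[
B_1=\{a\in C(X)':\rho(\beta(a))=\rho(a)\},\qquad
B_2=\{a\in C(X)':\beta(a)=a\}.
\]
These are $C^*$-algebras with $C(X)\subseteq B_2\subseteq B_1$. We have
$f\delta^{2n}\in B_2\setminus C(X)$ and $f\delta^n\in C(X)'\setminus B_1$.

Let $I$ be a non-zero ideal. By Corollary~\ref{faithful} there is a non-zero
$a\in I\cap C(X)'$. Both $\rho$ and $\rho\circ\beta$ vanish on $1-f\delta^{2n}$,
so $(1-f\delta^{2n})a\in I\cap B_1$. If this element were zero, then
$a=f^j\delta^{2nj}a$, and hence $\|a(k)\|\le\|a(k-2nj)\|$, for all $j\ge1$ and
all $k$. The right side tends to $0$ as $j\to\infty$, by density of the
generalized polynomials. This would force $a=0$. Thus $B_1$ has the intersection
property.

Finally, choose a non-zero continuous $\varphi\ge0$ on $\mathbb{T}$ supported in
the open upper half circle, and put $d=f\varphi(\delta^n)$. Then $d\ne0$, since
$d(0)=f\int_{\mathbb{T}}\varphi$. For every $a\in C^*(\Sigma)$,
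\[
da\beta(d)=\varphi(\delta^n)\,faf\,\varphi(-\delta^n)
=faf\,\varphi(\delta^n)\varphi(-\delta^n)=0.
\]
So the closed ideal $K$ generated by $d$ satisfies $K\beta(K)=\{0\}$. If
$b\in K\cap B_2$, then $bb^*b=b\beta(b^*b)=0$, and therefore $b=0$.
\end{proof}

\section{Commutativity of $C(X)'$ and $\pi(C(X))'$}\label{comm}

In \cite{ST} the intersection property is defined for commutative subalgebras,
and the commutants are shown to be commutative in \cite[Theorem 3.6]{ST}. We have
not needed this fact. For completeness we verify it by the usual argument with
joint eigenspaces.

\begin{pro}
For every representation $\tilde{\pi}$, the algebra $\pi(C(X))'$ is commutative.
In particular, so is $C(X)'$.
\end{pro}

\begin{proof}
Let $a,b\in\pi(C(X))'$ and suppose that $c=ab-ba\ne0$. The commutative
$C^*$-algebra generated by $\pi(C(X))$ and $c^*c$ has a character $\chi$ with
$\chi(c^*c)\ne0$, and $\chi\circ\pi$ is evaluation at a point $x\in X$. Extend
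$\chi$ to a state of $\tilde{\pi}(C^*(\Sigma))$, and let this algebra act on the
GNS space $H$, with cyclic vector $\xi$. The subspaces
\[
H_y=\{\eta\in H:\pi(h)\eta=h(y)\eta\text{ for all }h\in C(X)\}\qquad(y\in X)
\]
are mutually orthogonal, $\xi\in H_x$, and $u=\tilde{\pi}(\delta)$ maps $H_y$
onto $H_{\sigma(y)}$. So the compression of $\pi(h)u^k$ to $H_x$ is the
restriction of $h(x)u^k$ if $\sigma^k(x)=x$, and is zero otherwise. By linearity
and continuity, the compressions of any two elements of
$\tilde{\pi}(C^*(\Sigma))$ commute. Since $a$ and $b$ leave $H_x$ invariant, we
get $c\xi=0$. This contradicts $\|c\xi\|^2=\chi(c^*c)\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions
and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc.
\textbf{37} (1994), 119--124.

\bibitem{BFPR} J.~H. Brown, A.~H. Fuller, D.~R. Pitts and S.~A. Reznikoff,
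\emph{Regular ideals, ideal intersections, and quotients}, arXiv:2208.09943.

\bibitem{BNRSW} J.~H. Brown, G. Nagy, S. Reznikoff, A. Sims and D.~P. Williams,
\emph{Cartan subalgebras in $C^*$-algebras of Hausdorff \'etale groupoids},
Integral Equations Operator Theory \textbf{85} (2016), 109--126;
arXiv:1503.03521.

\bibitem{CN} J. Christensen and S. Neshveyev, \emph{Isotropy fibers of ideals in
groupoid $C^*$-algebras}, Adv. Math. \textbf{447} (2024); arXiv:2308.10768.

\bibitem{D} K.~R. Davidson, \emph{$C^*$-algebras by example}, Fields Institute
Monographs 6, Amer. Math. Soc., 1996.

\bibitem{EGL} C.~J. Eagle, G. Goerke and M. Laca, \emph{Relative topological
principality and the ideal intersection property for groupoid $C^*$-algebras},
arXiv:2312.03204.

\bibitem{ELQ} R. Exel, M. Laca and J. Quigg, \emph{Partial dynamical systems and
$C^*$-algebras generated by partial isometries}, J. Operator Theory \textbf{47}
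(2002), 169--186.

\bibitem{JST} M. de Jeu, C. Svensson and J. Tomiyama, \emph{On the Banach
$*$-algebra crossed product associated with a topological dynamical system},
J. Funct. Anal. \textbf{262} (2012), 4746--4765; arXiv:0902.0690.

\bibitem{KT} S. Kawamura and J. Tomiyama, \emph{Properties of topological
dynamical systems and corresponding $C^*$-algebras}, Tokyo J. Math. \textbf{13}
(1990), 251--257.

\bibitem{S} C. Starling, \emph{Uniqueness theorems for combinatorial
$C^*$-algebras}, arXiv:2604.21116.

\bibitem{SSJ} C. Svensson, S. Silvestrov and M. de Jeu, \emph{Dynamical systems
associated with crossed products}, arXiv:0707.1881.

\bibitem{ST} C. Svensson and J. Tomiyama, \emph{On the commutant of $C(X)$ in
$C^*$-crossed products by $\mathbb{Z}$ and their representations}, J. Funct.
Anal. \textbf{256} (2009), 2367--2386; arXiv:0807.2940. Statement numbers refer
to the arXiv version.

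\bibitem{T} J. Tomiyama, \emph{The interplay between topological dynamics and
theory of $C^*$-algebras}, Lecture Notes Series 2, Seoul National University,
1992.

\end{thebibliography}
\end{document}
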